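\documentclass[11pt]{amsart}
\usepackage{times,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{MThm}{Theorem}
\renewcommand{\theMThm}{\Alph{MThm}}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ds}{\,d\sigma}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bK}{\mathbf K}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Perimeter minimizers in $\Hn$ with a slowly decaying Jacobi field]{Perimeter minimizers in $\Hn$ with a slowly decaying Jacobi field are vertical hyperplanes}
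\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giovannardi and Verzellesi have recently shown that the Bernstein property fails in every Heisenberg group $\Hn$, $n\ge2$. We prove that a growth condition restores it in all these groups. A smooth connected entire perimeter minimizer with empty characteristic locus is a vertical hyperplane if it carries a positive Jacobi field that decays more slowly than the inverse of the distance.

For minimal graphs along a horizontal Killing field we establish the interior gradient estimate of Bombieri, De Giorgi and Miranda. An entire graph of this kind is a vertical hyperplane if its height grows at most linearly on one side, or if its slope grows sublinearly. The second condition is sharp.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The classical Bernstein problem has two kinds of positive answers. One depends on the dimension: entire minimal graphs over $\R^k$ are affine when $k\le7$ \cite{Sim}, and need not be when $k\ge8$ \cite{BDG}. The other holds in every dimension, and says that a counterexample must grow quickly. It began with Moser's theorem on graphs of bounded slope \cite{Mo}, and was developed by Bombieri, De Giorgi and Miranda \cite{BDM} and by Ecker and Huisken \cite{EH}.

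\begin{Thm}\label{T:classical}
Let $f$ solve the minimal surface equation in $\R^k$. If $f(x)\ge-C(1+|x|)$, or if $|Df(x)|=o\big(\sqrt{|x|^2+f(x)^2}\big)$, then $f$ is affine.
\end{Thm}

This paper proves theorems of the second kind for the horizontal perimeter in the Heisenberg groups $\Hn$. The notation is explained in Section \ref{S:def}.

In $\mathbb H^1$ there is an answer of the first kind. After the work of Barone Adesi, Serra Cassano and Vittone \cite{BSV} on intrinsic graphs, it was obtained by Danielli, Garofalo, Nhieu and Pauls \cite{DGNP} and by Hurtado, Ritor\'e and Rosales \cite{HRR}.

\begin{Thm}[\cite{DGNP,HRR}]
A connected, complete, embedded, stable $C^2$ minimal surface in $\mathbb H^1$ without characteristic points is a vertical plane.
\end{Thm}

The proofs use the ruling of a minimal surface by horizontal lines, which is not available when $n\ge2$. Vertical cylinders over the graphs of \cite{BDG} are counterexamples for $n\ge5$, see \cite{BSV}. In $\mathbb H^2$, Giovannardi, Pinamonti and Verzellesi \cite{GPV} proved rigidity under an area bound and three pointwise assumptions on the curvature. The general question has now been answered in the negative.

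\begin{Thm}[\cite{GV}]\label{T:GV}
For every $n\ge2$ there is a smooth entire intrinsic graph in $\Hn$ which has empty characteristic locus, bounds a perimeter minimizer, and is not a vertical hyperplane.
\end{Thm}

So for $n\ge2$ no answer of the first kind exists, and one must ask what distinguishes the vertical hyperplanes among minimizers. The Euclidean proofs of Theorem \ref{T:classical} do not carry over. They use the monotonicity formula, the Jacobi equation for the components of the normal, and the positivity of the potential in that equation. In $\Hn$ the first tool is missing, and the other two statements are false.

We measure a minimizer by its positive Jacobi fields, that is, by the positive solutions of the linearized equation \eqref{jacobi}. Such a field certifies stability, and a lower bound on it is a quantitative form of stability. The following graphs come with a natural one. Let $e_1$ be the direction of $x_1$. We use the coordinates $(x_1,q)$ on $\Hn$, where
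\[
q=(y_1,z',\tau)\in\mathbb W=\{x_1=0\},\qquad \tau=t-\tfrac12x_1y_1,
\]
and $z'$ collects the variables $x_i,y_i$ with $i\ge2$.

\begin{Def}\label{D:killing}
The \emph{Killing graph} of a smooth function $f$ on an open set $D\subset\mathbb W$ is
\[
S=\{(f(q)e_1,0)\circ q\mid q\in D\}=\{x_1=f(y_1,z',\tau)\}.
\]
It is \emph{entire} if $D=\mathbb W$. Its \emph{slope} is the area element
\[
W=\Big((1+y_1f_\tau)^2+f_{y_1}^2+\sum_{i=2}^n\big((X_if)^2+(Y_if)^2\big)\Big)^{1/2}.
\]
We allow characteristic points, which are the zeros of $W$, and call $S$ \emph{minimal} if its horizontal mean curvature vanishes where $W\neq0$.
\end{Def}

\begin{Rem}
Intrinsic graphs are defined by the product in the opposite order. The counterexamples of \cite{BSV} and \cite{GV} belong to both classes, after a left translation; see Section \ref{SS:examples}.
\end{Rem}

\begin{Def}\label{D:pair}
Let $S$ be the smooth boundary of a set which minimizes the horizontal perimeter in an open set $\Omega$. We call $(S,u)$ a \emph{Jacobi pair} in $\Omega$ in either of the following cases:
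\begin{itemize}
\item[(a)] $S$ has empty characteristic locus and $u$ is a positive Jacobi field on $S$;
\item[(b)] $S$ is the part in $\Omega$ of a minimal Killing graph and $u=1/W$.
\end{itemize}
\end{Def}

Minimal Killing graphs always minimize, by Lemma \ref{L:calibration}. Our first result controls the function $\alpha$, the vertical component of the normal divided by the length of its horizontal part. It vanishes identically exactly on vertical cylinders.

\begin{MThm}\label{T:A}
Let $n\ge2$. There is $\Lambda=\Lambda(n)$ such that every Jacobi pair $(S,u)$ in $B_{\Lambda R}$ satisfies, for every $s>0$,
\[
\sup_{S\cap B_R}\frac{1+R|\alpha|}{u}\ \le\ C(n,s)\Big(\frac1{R^{2n+1}}\int_{S\cap B_{2R}}u^{-s}\ds\Big)^{1/s}.
\]
\end{MThm}

The second result is the counterpart of the gradient estimate of \cite{BDM}. It also bounds the vertical derivative, which has order two. We write $D_R=\mathbb W\cap B_R$.

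\begin{MThm}\label{T:B}
Let $n\ge2$. There are $\kappa,C>0$, depending only on $n$, with the following property. If the Killing graph $S$ of $f\in C^\infty(D_R)$ is minimal and $p_0=(f(0)e_1,0)$, then
\[
\sup_{S\cap B_{\kappa R}(p_0)}\big(W+R|f_\tau|\big)\ \le\ C\exp\Big(C\,\frac{\sup_{D_R}f-f(0)}{R}\Big).
\]
The same holds with $f(0)-\inf_{D_R}f$ in the numerator.
\end{MThm}

These estimates lead to the main result.

\begin{MThm}[of Bernstein type]\label{T:C}
Let $n\ge2$. A smooth connected hypersurface $S\subset\Hn$ is a vertical hyperplane in each of the following cases.
\begin{itemize}
\item[(i)] $S$ bounds a perimeter minimizer in $\Hn$, has empty characteristic locus, and carries a positive Jacobi field $u$ with $\|p\|\,u(p)\to\infty$ as $\|p\|\to\infty$. It suffices that, for some $s>0$,
\begin{equation}\label{slow}
\liminf_{R\to\infty}\frac1{R^{2n+1+s}}\int_{S\cap B_R}u^{-s}\ds=0.
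\end{equation}
\item[(ii)] $S$ is an entire minimal Killing graph and $W(p)=o(\|p\|)$ on $S$.
\item[(iii)] $S$ is the entire minimal Killing graph of a function with $f(q)\ge-c_0\|q\|\log\|q\|$ for large $\|q\|$. Here $c_0>0$ depends only on $n$.
\end{itemize}
\end{MThm}

No assumption is made on the curvature of $S$. Part (iii) covers the bound $f\ge-L(1+\|q\|)$ with any $L$, and hence every entire minimal Killing graph contained in a vertical half-space. Part (ii) is sharp for every $n\ge2$: the graph of $f=\tau$ is minimal and has $W=O(\|p\|)$.

The outline of the proofs is Euclidean. The use of a mean value inequality for the logarithm of the slope comes from \cite{BDM} and Trudinger \cite{Tr}. Obtaining a Sobolev inequality from minimality is an idea of Bombieri and Giusti \cite{BG}, and dividing the second fundamental form by a Jacobi field is the idea of \cite{EH}.

Two steps are specific to $\Hn$. The first is a Sobolev inequality on $S$ that involves only horizontal derivatives, which we derive from Rumin's complex \cite{Ru}. The second concerns the Jacobi fields of the left translations. They replace the components of the normal, but they are not bounded, and so they produce an equation with an unbounded weight. The identity \eqref{key} provides the extra integrability of this weight that Moser's iteration needs. Both steps use $n\ge2$.

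We do not classify all entire minimizers. In particular, we do not decide whether an entire minimizing \emph{intrinsic} graph with bounded intrinsic gradient must be a hyperplane.

\section{\textbf{Definitions}}\label{S:def}

From now on $n\ge2$, $m=2n+1$ and $Q=2n+2$. Constants $c,C>0$ depend only on $n$ unless stated otherwise. Points of $\Hn$ are written $(z,t)$, with $z=(x,y)\in\R^{2n}$. With $J(x,y)=(-y,x)$, the group law and the dilations are
\[
(z,t)\circ(\tilde z,\tilde t)=\big(z+\tilde z,\ t+\tilde t+\tfrac12\ip{Jz}{\tilde z}\big),\qquad \delta_r(z,t)=(rz,r^2t).
\]
The gauge $\|(z,t)\|=(|z|^4+16t^2)^{1/4}$ defines a left-invariant distance, with balls $B_r(p)$ and $B_r=B_r(0)$. The left-invariant fields
\[
X_i=\partial_{x_i}-\tfrac12y_i\partial_t,\qquad Y_i=\partial_{y_i}+\tfrac12x_i\partial_t
\]
are also denoted by $e_1,\dots,e_{2n}$. They identify horizontal vectors with vectors of $\R^{2n}$ and define the horizontal gradient $\nabla_H$. With $T=\partial_t$ one has $[e_i,e_j]=\ip{Je_i}{e_j}T$.

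Let $D_Hg$ be the distributional horizontal gradient of a function $g$. The horizontal perimeter of a set $E$ is the measure $\sigma=|D_H\chi_E|$. The set \emph{minimizes} in $\Omega$ if, for each open $O\Subset\Omega$, no modification of $E$ compactly supported in $O$ lowers $\sigma(O)$. By the coarea formula \cite{GN}, a minimizer satisfies
\begin{equation}\label{min}
\sigma(O)\le|D_Hg|(O)
\end{equation}
whenever $0\le g\le1$ and $g=\chi_E$ outside a compact subset of $O$. For a cutoff $\eta$, the choice $g=(1-\eta)\chi_E$ gives $\int\eta\ds\le\int_{\Hn}|\nabla_H\eta|$. Hence
\begin{equation}\label{area}
\sigma(B_r(p))\le Cr^m\qquad\text{if } B_{2r}(p)\subset\Omega.
\end{equation}

Suppose that locally $E=\{G>0\}$ and $S=\{G=0\}$, with $G$ smooth and $dG\ne0$. The \emph{characteristic locus} is $\Sigma=S\cap\{\nabla_HG=0\}$, and $\sigma(\Sigma)=0$. On $S\setminus\Sigma$ we set
\[
\nu=\frac{\nabla_HG}{|\nabla_HG|},\qquad \alpha=\frac{TG}{|\nabla_HG|},\qquad Z=-J\nu,\qquad \cT=T-\alpha\nu .
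\]
Then $D_H\chi_E=\nu\sigma$. The tangent space of $S$ is spanned by $\cT$ and the horizontal tangent space $HTS=\nu^\perp\subset\R^{2n}$, which contains $Z$.

We write $\nabla$ for the gradient along $HTS$, and $\dv$ for the divergence on $S$ with respect to $\sigma$. The horizontal second fundamental form is $h(U,V)=\ip{U\nu}{V}$ for $U,V\in HTS$. The hypersurface is \emph{minimal} if $\operatorname{tr}h=0$, as is the case for the boundary of a minimizer. A \emph{Jacobi field} is a smooth solution of
\begin{equation}\label{jacobi}
\mathcal Lu:=\dv\nabla u+\big(|h|^2+2Z\alpha+\alpha^2\big)u=0.
\end{equation}
This is the operator of the second variation; see \cite{GPV}, where the normalization is different.

Let $J'$ equal $J$ on $\{\nu,Z\}^\perp$, and let $J'Z=0$. The following formulas are standard. We derive them to fix the signs.

\begin{Lem}\label{L:calculus}
On the noncharacteristic part of a minimal hypersurface,
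\begin{equation}\label{divs}
\dv Z=n\alpha,\qquad \dv\nabla z=\alpha Z,
\end{equation}
where the second identity is understood componentwise. Moreover, every smooth function $\xi$ satisfies
\begin{equation}\label{comm}
\big|(n-1)\cT\xi+\dv(J'\nabla\xi)\big|\le C|h||\nabla\xi|.
\end{equation}
\end{Lem}

\begin{proof}[\textbf{Proof}]
If $U,V$ are sections of $HTS$, then $[U,V]=U(V)-V(U)+\ip{JU}{V}T$, where $U(V)$ is the componentwise derivative. This field is tangent to $S$, and therefore
\begin{equation}\label{skew}
h(U,V)-h(V,U)=\alpha\ip{JU}{V}.
\end{equation}
Let $\{E_a\}$ be an orthonormal frame of $HTS$. The frame $\{E_a,\cT\}$ has unit $\sigma$-volume, and the $\cT$-component of $[U,\cT]$ is $-\alpha\ip UZ$. It follows that
\[
\dv U=\sum_a\ip{E_a(U)}{E_a}+\alpha\ip UZ.
\]
For $U=Z$ the sum is $\sum_a h(E_a,J'E_a)$, which equals $(n-1)\alpha$ by \eqref{skew}. For $U=\nabla\ip ze=e-\ip e\nu\nu$ it is $-\ip e\nu\operatorname{tr}h=0$. This proves \eqref{divs}.

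Near a given point choose the frame $E_1,\dots,E_{n-1},JE_1,\dots,JE_{n-1},Z$ as a smooth function of $\nu$, so that its derivatives along $HTS$ are bounded by $C|h|$. Then
\[
J'\nabla\xi=\sum_i\big((E_i\xi)JE_i-((JE_i)\xi)E_i\big).
\]
Its divergence is $\sum_i[JE_i,E_i]\xi+O(|h||\nabla\xi|)$. Finally, $[JE_i,E_i]+\cT$ lies in $HTS$ and has length at most $C|h|$.
\end{proof}

\section{\textbf{Killing graphs and the Jacobi fields of left translations}}

The right-invariant fields $e-\ip{Jz}{e}T$, $e\in\R^{2n}$, and $T$ generate the left translations. For such a field $Y$, the normal speed is $YG/|\nabla_HG|$. These speeds are the components of
\[
\bK=(\nu-\alpha Jz,\ \alpha)\in\R^{2n+1}.
\]
We note that
\begin{equation}\label{sizeK}
c(1+\alpha^2)\le|\bK|^2\le C(1+\alpha^2)\qquad\text{on } B_7.
\end{equation}

Let $S$ be a minimal Killing graph over $D$. In the coordinates $(x_1,q)$ we have $X_1=\partial_{x_1}-y_1\partial_\tau$ and $Y_1=\partial_{y_1}$, and $\partial_{x_1}=X_1+y_1T$ is right-invariant. We identify functions on $S$, functions on $D$, and functions on the cylinder $\R\times D$ that do not depend on $x_1$. Take $G=x_1-f$ and $P=\nabla_HG=e_1-\nabla_Hf$. Then
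\begin{equation}\label{graph}
W=|P|,\quad \nu=\frac PW,\quad \alpha=-\frac{f_\tau}W,\quad \nu_1+y_1\alpha=\frac1W,\quad d\sigma=W\,dq.
\end{equation}
The map $W\bK$ is smooth on all of $S$, and its first component is $1$.

\begin{Lem}\label{L:char}
On each compact subset of $D$, the set $\{W<\delta\}$ has Lebesgue measure $O(\delta^2)$. In particular $W^{-a}\in L^1_{loc}(dq)$ for $a<2$.
\end{Lem}

\begin{proof}[\textbf{Proof}]
At a zero of $P$ we have $TG\neq0$. The matrix $e_iP_j-e_jP_i=\ip{Je_i}{e_j}TG$ then has rank $2n$, so the differential of $P$ has rank at least $n\ge2$. As $P$ does not depend on $x_1$, two of its components are part of a local coordinate system on $D$.
\end{proof}

\begin{Lem}\label{L:calibration}
For every $\varphi\in C_0^\infty(D)$,
\begin{equation}\label{weak}
\int_D\ip{\nu}{\nabla_H\varphi}\,dq=0.
\end{equation}
The set $E=\{x_1>f\}$ minimizes in $\R\times D$.
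\end{Lem}

\begin{proof}[\textbf{Proof}]
Where $W\neq0$, the horizontal divergence of $\nu$ is $\operatorname{tr}h=0$. Multiply a test function by $\rho(W/\delta)$, where $\rho$ is smooth, vanishes on $[0,1]$, and equals $1$ on $[2,\infty)$. By Lemma \ref{L:char} the resulting error is $O(\delta)$. So $\nu$ is divergence free in the sense of distributions, which gives \eqref{weak}.

The rest is the usual calibration argument, as in \cite{BSV}. Averaging $\nu$ over small left translations gives smooth divergence free horizontal fields $\nu^k$ with $|\nu^k|\le1$, which converge to $\nu$ on $S\setminus\Sigma$. If $E'\triangle E\Subset O\Subset\R\times D$, then
\[
\int_O\ip{\nu^k}{\nu}\ds=\int_O\ip{\nu^k}{D_H\chi_{E'}}\le|D_H\chi_{E'}|(O).
\]
The left-hand side tends to $\sigma(O)$.
\end{proof}

\begin{Pro}\label{P:jacobi}
Let $(S,u)$ be a Jacobi pair and $\lambda=\nabla\log u$. Each component $w$ of $\bK/u$ is smooth on $S$, and
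\begin{equation}\label{harm}
\int_Su^2\ip{\nabla w}{\nabla\varphi}\ds=0
\end{equation}
for every Lipschitz function $\varphi$ with compact support in $S$. On $S\setminus\Sigma$,
\begin{equation}\label{riccati}
-\dv\lambda=|\lambda|^2+|h|^2+2Z\alpha+\alpha^2.
\end{equation}
\end{Pro}

\begin{proof}[\textbf{Proof}]
We start with case (b), where $u=1/W$. Each component of $\bK/u$ is $w=YG$ for a right-invariant field $Y$. Over a relatively compact part of $D$, the flow of $Y$ moves $S$ through minimal Killing graphs of functions $f_r$, with $\partial_rf_r|_{r=0}=w$. Each of them satisfies \eqref{weak}. The corresponding fields $P_r$ obey
\[
\Big|\frac{P_r}{|P_r|}-\frac P{|P|}\Big|\le\frac{2|P_r-P|}{W},
\]
and $1/W$ is locally integrable. We may therefore differentiate \eqref{weak} at $r=0$. The result is $\int W^{-1}\ip{\nabla w}{\nabla\varphi}\,dq=0$, which is \eqref{harm}. Lipschitz test functions follow by approximation.

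Put $\mathcal D=\dv(u^2\nabla\,\cdot\,)$. The functions $\alpha/u$ and $\nu/u-(\alpha/u)Jz$ are annihilated by $\mathcal D$. Using \eqref{divs} we find
\[
\mathcal D(\nu/u)=2u^2J\nabla(\alpha/u)+u\alpha J(\alpha Z+2\lambda)=uJ(2\nabla\alpha+\alpha^2Z).
\]
Since $|\nu|=1$ and $\ip\nu{JU}=\ip ZU$, it follows that
\[
-\dv\lambda=\tfrac12\mathcal D|\nu/u|^2=u^2|\nabla(\nu/u)|^2+2Z\alpha+\alpha^2.
\]
As $u^2|\nabla(\nu/u)|^2=|h|^2+|\lambda|^2$, this is \eqref{riccati}.

For any positive $u$, equation \eqref{riccati} is equivalent to $\mathcal Lu=0$, and in that case $\mathcal D(g/u)=u\mathcal Lg$ for every $g$. So the computation above shows that $\mathcal L\bK=0$ on the noncharacteristic part of any minimal Killing graph.

Now consider case (a). Near each of its points, $S$ is a Killing graph after a left translation and a unitary rotation. These maps preserve the span of the components of $\bK$. Hence $\mathcal L\bK=0$ on $S$, and both assertions follow from $\mathcal Lu=0$.
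\end{proof}

\section{\textbf{A Sobolev inequality on perimeter minimizers}}

For a horizontal field $F$, let $\curl F$ be the component of the skew matrix $(e_iF_j-e_jF_i)$ orthogonal to the matrix $(\ip{Je_i}{e_j})$. Because $n\ge2$, this is Rumin's differential $d_c$ on $1$-forms. We use the following known homotopy formula.

\begin{Thm}[\cite{Ru,BFT,BFP}]\label{T:rumin}
Let $n\ge2$. There are matrix valued kernels $k_0,k_1$, smooth away from the origin and homogeneous of degree $1-Q$, such that every smooth horizontal field $F$ with compact support satisfies
\[
F=\nabla_H(F*k_0)+(\curl F)*k_1.
\]
\end{Thm}

In the notation of \cite{BFP} this is $F=d_c\Delta_0^{-1}\delta_cF+\Delta_1^{-1}\delta_cd_cF$. For $n\ge2$, Rumin's Laplacians $\Delta_0$ and $\Delta_1$ both have order two, and their inverses are convolutions with kernels of degree $2-Q$.

By mollification, the formula also holds when $F$ and $\curl F$ are compactly supported measures. If $\mathfrak m$ is a finite measure and $A$ is a Borel set, Fubini's theorem and the bound $|k_i(p)|\le C\|p\|^{1-Q}$ give
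\begin{equation}\label{kernel}
\int_A|\mathfrak m*k_i|\le C|A|^{1/Q}|\mathfrak m|(\Hn).
\end{equation}

\begin{Pro}\label{P:sobolev}
There is $\Lambda_0=\Lambda_0(n)\ge4$ with the following property. Let $E$ minimize in $B_{\Lambda_0r}$ and have smooth boundary $S$ there. Then every Lipschitz function $\psi$ with compact support in $S\cap B_r$ satisfies
\[
\|\psi\|_{L^{m/(m-1)}(\sigma)}\le C\|\nabla\psi\|_{L^1(\sigma)},\qquad \|\psi\|_{L^{2m/(m-2)}(\sigma)}\le C\|\nabla\psi\|_{L^2(\sigma)}.
\]
\end{Pro}

\begin{proof}[\textbf{Proof}]
Let $\zeta\in C_0^\infty(B_r)$ with $0\le\zeta\le1$, and put $N=S\cap\supp\zeta$. We build a competitor from which the piece $N$ of the boundary has been removed.

Let $F=\zeta D_H\chi_E=\zeta\nu\sigma$. Then
\[
e_iF_j-e_jF_i=(\nu_je_i\zeta-\nu_ie_j\zeta)\sigma+\zeta\ip{Je_i}{e_j}T\chi_E.
\]
The last term does not contribute to $\curl F$, and the first involves only the tangential part of $\nabla_H\zeta$. Thus $|\curl F|\le C|\nabla\zeta|\sigma$.

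Set $\phi=F*k_0$, $\mathcal R=(\curl F)*k_1$ and $A=\{|\phi|>1/4\}$. Theorem \ref{T:rumin} gives
\begin{equation}\label{decomp}
D_H(\chi_E-\phi)=(1-\zeta)\nu\sigma+\mathcal R.
\end{equation}
By \eqref{area}, $|\phi(p)|\le Cr^m\|p\|^{-m}$ for $\|p\|\ge2r$. So $A\Subset B_{\Lambda_0r}$ if $\Lambda_0$ is large. From \eqref{kernel} we get $|A|\le C|A|^{1/Q}\int\zeta\ds$, and a second application of \eqref{kernel} gives
\begin{equation}\label{remainder}
\int_A|\mathcal R|\le C\Big(\int\zeta\ds\Big)^{1/m}\int|\nabla\zeta|\ds.
\end{equation}

Choose a smooth function $\Theta$ with $\Theta=0$ on $(-\infty,\frac14]$, $\Theta=1$ on $[\frac34,\infty)$ and $0\le\Theta'\le3$. The function $g=\Theta(\chi_E-\phi)$ equals $\chi_E$ outside $A$. Outside $N$ the function $\phi$ is smooth, and the jump of $g$ across $S$ is at most $1$. Therefore
\[
|D_Hg|\le\sigma+3\chi_A|\mathcal R|\qquad\text{outside } N.
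\]
On the Lebesgue null set $N$ we use $|D_Hg|\le3|D_H(\chi_E-\phi)|$ and \eqref{decomp}, which give $|D_Hg|(N)\le3\int_N(1-\zeta)\ds$. From \eqref{min} and \eqref{remainder} we conclude that
\begin{equation}\label{iso}
\sigma(N)\le3\int_N(1-\zeta)\ds+C\Big(\int\zeta\ds\Big)^{1/m}\int|\nabla\zeta|\ds.
\end{equation}

To prove the first inequality, we may assume that $0\le\psi\in C^\infty_0(B_r)$. Let $\rho$ be smooth and nondecreasing, zero on $(-\infty,0]$ and equal to $1$ on $[1,\infty)$. Apply \eqref{iso} to $\zeta=\rho((\psi-a)/\delta)$ and let $\delta\to0$. For almost every $a>0$ we obtain
\[
\sigma(\{\psi>a\})^{(m-1)/m}\le-C\frac d{da}\int_{\{\psi>a\}}|\nabla\psi|\ds.
\]
Integration in $a$ and Minkowski's inequality give the first assertion. The second follows by applying the first to $|\psi|^{2(m-1)/(m-2)}$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{T:A}: A mean value inequality for Jacobi fields}}

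Let $\Lambda=7\Lambda_0$, and let $(S,u)$ be a Jacobi pair in $B_\Lambda$. We write
\[
\lambda=\nabla\log u,\qquad b=u\nabla(\alpha/u)=\nabla\alpha-\alpha\lambda,\qquad \cQ=|h|^2+|\lambda|^2+\alpha^2.
\]
The term $Z\alpha$ in \eqref{riccati} has no sign. We correct it with a multiple of
\[
\dv(\alpha Z)=Z\alpha+n\alpha^2.
\]
Let $U=-\lambda+(2n-2)\alpha Z$. Substituting $Z\alpha=\ip bZ+\alpha\ip\lambda Z$, we obtain
\begin{equation}\label{key}
\dv U=|h|^2+|\lambda+n\alpha Z|^2+(n-1)^2\alpha^2+2n\ip bZ.
\end{equation}
Since $n\ge2$, this implies
\begin{equation}\label{coercive}
\dv U\ge c\,\cQ-2n|b|,\qquad\text{while}\qquad |U|^2\le C\cQ.
\end{equation}

The iteration will be used twice, so we list the properties it needs.

\begin{Def}\label{D:weight}
A positive function $M$ on $(S\setminus\Sigma)\cap B_7$ is an \emph{admissible weight} if $v=\log(M/u)$ extends smoothly to $S\cap B_7$ and, for some $\cG\in L^1_{loc}(\sigma)$,
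\begin{gather}
c\le M^2\le C(1+\alpha^2+|h|^2),\label{w1}\\
\cG\ge\max\{M^2|\nabla v|^2,\ |b|^2\},\label{w2}\\
\int\cG\varphi\ds+\int M^2\ip{\nabla v}{\nabla\varphi}\ds=0\label{w3}
\end{gather}
for all Lipschitz $\varphi$ with compact support in $S\cap B_7$.
\end{Def}

\begin{Lem}\label{L:weights}
The weight $M=|\bK|$ is admissible. If $\alpha\equiv0$ and $\Sigma=\varnothing$, then $M=(1+|h|^2)^{1/2}$ is also admissible.
\end{Lem}

\begin{proof}[\textbf{Proof}]
For $M=|\bK|$ take $\cG=u^2|\nabla(\bK/u)|^2$. Then \eqref{w1} follows from \eqref{sizeK}. Inequality \eqref{w2} holds because $M/u=|\bK/u|$ and $\alpha/u$ is a component of $\bK/u$. To get \eqref{w3}, test \eqref{harm} with $w\varphi$ and sum over the components $w$.

If $\alpha\equiv0$, then $S$ is locally a vertical cylinder over a Euclidean minimal hypersurface of $\R^{2n}$, whose second fundamental form is $h$. On objects independent of $t$, the operators $\nabla$ and $\dv$ are those of this hypersurface. Simons' identity \cite{Sim} reads $\frac12\dv\nabla|h|^2=|\nabla h|^2-|h|^4$. Together with \eqref{riccati}, it gives, for $M^2=1+|h|^2$,
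\[
\dv(M^2\nabla v)=\dv\big(\tfrac12\nabla|h|^2-M^2\lambda\big)=|h|^2+|\lambda|^2+|\nabla h-\lambda\otimes h|^2=:\cG.
\]
Moreover $M^2\nabla v=-\lambda+\ip h{\nabla h-\lambda\otimes h}$ and $b=0$. So \eqref{w2} follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{Pro}\label{P:moser}
Let $M$ be an admissible weight. Then
\begin{align}
\int_{S\cap B_6}\cQ\ds&\le C,\label{energy}\\
\sup_{S\cap B_1}\frac Mu&\le C(n,s)\Big(\int_{S\cap B_2}u^{-s}\ds\Big)^{1/s}\qquad\text{for all } s>0,\label{power}\\
\sup_{S\cap B_1}\log\frac Mu&\le C+C\int_{S\cap B_2}\Big(\log\frac1u\Big)_+\ds.\label{logsup}
\end{align}
\end{Pro}

\begin{proof}[\textbf{Proof}]
Put $d\mu=M^2\ds$. Throughout, $\psi$ is a Lipschitz function with compact support in $S\cap B_7$.

In case (b) of Definition \ref{D:pair}, the quantities $M$, $|b|$ and $\cQ^{1/2}$ are locally $O(1/W)$, and $d\sigma=W\,dq$. By Lemma \ref{L:char}, all the integrals in Steps 1--3 are then finite for $0<\eps<1$.

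\emph{Step 1: a Hardy inequality.} Take $\varphi=\psi^2$ in \eqref{w3}. By \eqref{w2} and the Cauchy--Schwarz inequality,
\begin{equation}\label{hardy}
\int\cG\psi^2\ds\le4\int|\nabla\psi|^2d\mu.
\end{equation}

\emph{Step 2: higher integrability of the weight.} The divergence of $M^\eps\psi^2U$ has integral zero. In case (b) this follows by inserting the cutoff $\rho(W/\delta)$ of Lemma \ref{L:calibration}, which produces an error $O(\delta^{1-\eps})$. Since $\nabla\log M=\lambda+\nabla v$, we deduce from \eqref{coercive} that
\[
c\int\cQ M^\eps\psi^2\ds\le C\int M^\eps\Big(|b|\psi^2+\cQ^{1/2}\big(\eps|\lambda|\psi^2+\eps|\nabla v|\psi^2+|\psi||\nabla\psi|\big)\Big)\ds.
\]
Fix $\eps=\eps(n)\in(0,1)$ so small that the term containing $|\lambda|$ can be absorbed on the left. Young's inequality then gives
\[
\int\cQ M^\eps\psi^2\ds\le C\int\Big(\big(|b|^2+M^{2\eps}+M^\eps|\nabla v|^2\big)\psi^2+M^\eps|\nabla\psi|^2\Big)\ds.
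\]
By \eqref{w1}, we have $M^\eps+M^{2\eps}\le CM^2$ and $M^{2+\eps}\le C(\cQ M^\eps+M^2)$. Using also \eqref{w2} and \eqref{hardy}, we arrive at
\begin{equation}\label{gain}
\int\big(\cQ M^\eps+M^{2+\eps}\big)\psi^2\ds\le C\int(\psi^2+|\nabla\psi|^2)\,d\mu.
\end{equation}

Take $\psi=\eta^k$, where $k=(2+\eps)/\eps$ and $\eta$ is a cutoff equal to $1$ on $B_6$. The right-hand side of \eqref{gain} is then at most
\[
C\int M^2\eta^{2k-2}\ds\le C\Big(\int M^{2+\eps}\eta^{2k}\ds\Big)^{\frac2{2+\eps}}\sigma(B_7)^{\frac\eps{2+\eps}}.
\]
In view of \eqref{area}, it follows that
\begin{equation}\label{higher}
\int_{S\cap B_6}\big(\cQ+M^{2+\eps}\big)\ds\le C.
\end{equation}
This proves \eqref{energy}.

\emph{Step 3: a Sobolev inequality for $\mu$.} Let $2^*=2m/(m-2)$, and define $\gamma>1$ by $2\gamma=(4+2^*\eps)/(2+\eps)$. H\"older's inequality gives
\[
\int|\psi|^{2\gamma}d\mu\le\Big(\int M^{2+\eps}\psi^2\ds\Big)^{\frac2{2+\eps}}\Big(\int|\psi|^{2^*}\ds\Big)^{\frac\eps{2+\eps}}.
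\]
We bound the first factor by \eqref{gain}, and the second by Proposition \ref{P:sobolev} and $\sigma\le C\mu$. Thus
\begin{equation}\label{wsob}
\Big(\int|\psi|^{2\gamma}d\mu\Big)^{1/\gamma}\le C\int(\psi^2+|\nabla\psi|^2)\,d\mu.
\end{equation}

\emph{Step 4: iteration.} Let $\xi$ be either $e^v$ or $v_+$. Both are convex nondecreasing functions of $v$. So \eqref{w3} implies $\int\ip{\nabla\xi}{\nabla\varphi}\,d\mu\le0$ for all test functions $\varphi\ge0$.

Test with $\varphi=\xi^{a-1}\eta^2$, where $a\ge2$, and apply \eqref{wsob} to $\xi^{a/2}\eta$. For $1\le r<r'\le2$ this gives
\[
\|\xi\|_{L^{\gamma a}(B_r,\mu)}\le\Big(\frac{C}{r'-r}\Big)^{2/a}\|\xi\|_{L^a(B_{r'},\mu)}.
\]
Moser's iteration \cite{Mo} bounds $\sup_{B_r}\xi$ by $C(r'-r)^{-C}\|\xi\|_{L^2(B_{r'},\mu)}$. Since $\xi$ is locally bounded, the usual interpolation argument \cite[Chapter 4]{HL} yields
\[
\sup_{S\cap B_1}\xi\le C(n,a)\|\xi\|_{L^a(B_2,\mu)}\qquad\text{for every } a>0.
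\]
Take $a=s\eps/(2+\eps)$. By H\"older's inequality and \eqref{higher},
\[
\sup_{S\cap B_1}\xi\le C(n,s)\|\xi\|_{L^s(B_2,\sigma)}\qquad\text{for every } s>0.
\]

For $\xi=M/u$ and $s\le2$, we use this with the exponent $s/2$. The bound $\|M/u\|_{L^{s/2}}\le\|M\|_{L^s}\|1/u\|_{L^s}$ and \eqref{higher} then give \eqref{power}. The case $s>2$ follows from \eqref{area}. For $\xi=v_+\le M+(\log\frac1u)_+$ we take $s=1$ and obtain \eqref{logsup}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:A}}]
The pair $(\delta_{1/R}S,\,u\circ\delta_R)$ is a Jacobi pair in $B_\Lambda$. This rescaling multiplies $\alpha$ and $h$ by $R$, and $\sigma$ by $R^{-m}$. Apply \eqref{power} with $M=|\bK|$, and use \eqref{sizeK}.
\end{proof}

\section{\textbf{Proof of Theorem \ref{T:B}: The interior gradient estimate}}

We first describe the examples that limit what can be proved.

\subsection{The known counterexamples are Killing graphs}\label{SS:examples}

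If $f_\tau\equiv0$, then $W=\sqrt{1+|Df|^2}$ and minimality is the Euclidean minimal surface equation in $\R^{2n-1}$. This gives the examples of \cite{BSV}.

Next let $f=\tau$. The graph is $t=\frac12x_1(y_1+2)$, a left translate of the hyperbolic paraboloid $t=\frac12x_1y_1$. Here
\[
P=(1+y_1)e_1-\tfrac12Jz',\qquad W^2=(1+y_1)^2+\tfrac14|z'|^2.
\]
The field $P$ is divergence free and annihilates $W$, so $P/W$ is divergence free. We have an entire minimal Killing graph which is not a hyperplane and satisfies $W\le1+\|p\|$. Thus $o(\|p\|)$ cannot be replaced by $O(\|p\|)$ in Theorem \ref{T:C}(ii). For this graph both sides of the inequality in Theorem \ref{T:A} are of order $R$.

Finally, in our normalization the hypersurface of Theorem \ref{T:GV} has the form $t=\frac12x\cdot y+g(y)$, with $g$ smooth on $\R^n$. The left translation by $(-Je_1,0)$ sends $(x_1,y_1,z',\tau)$ to $(x_1,y_1-1,z',\tau+x_1)$. It maps this hypersurface to the entire Killing graph of
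\[
f=\tau-\tfrac12x'\cdot y'-g(y_1+1,y').
\]

\subsection{Proof of Theorem \ref{T:B}}

In view of \eqref{logsup}, it remains to bound the integral of $\log W$ by the height. Compared with the Euclidean computation there is an additional vertical derivative, which \eqref{comm} removes.

\begin{Lem}\label{L:log}
Let $S$ be the minimal Killing graph of $f\in C^\infty(D_{2\Lambda})$, and suppose that $f\le H$ for some $H\ge0$. Then
\[
\int_{S\cap B_2}(\log W)_+\ds\le C(1+H).
\]
\end{Lem}

\begin{proof}[\textbf{Proof}]
For $j\in\mathbb Z$ let $p_j=(je_1,0)$. The projection of $B_r(p_j)$ to $\mathbb W$ lies in $D_{2r}$, and the left translation by $p_j^{-1}$ replaces $f$ with $f-j$. By Lemma \ref{L:calibration}, the estimates \eqref{area} and \eqref{energy} therefore hold in each ball $B_6(p_j)$, with $u=1/W$. The set
\[
\mathcal U=\{p\in S\mid q\in D_5,\ x_1\ge-3\}
\]
is covered by at most $C(1+H)$ of these balls. Hence
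\begin{equation}\label{column}
\int_{\mathcal U}(1+\cQ)\ds\le C(1+H).
\end{equation}

Fix a cutoff $\eta\in C_0^\infty(D_5)$ with $\eta=1$ on $D_4$. Fix a smooth nondecreasing function $\Phi$ that vanishes on $(-\infty,-3]$, is constant on $[3,\infty)$, and has $\Phi'=1$ on $[-2,2]$. Let $\ell$ be a smooth function of $W$ such that $0\le\ell\le W$, $\ell=0$ for $W\le1$, and $\ell=\log W$ for $W\ge3$. Then $\ell$ vanishes near $\Sigma$, and $|\nabla\ell|\le C|\lambda|$.

We test \eqref{weak} with $\Phi(f)\eta\ell$. Since $\ip\nu{\nabla_Hf}=\nu_1-W$, we obtain
\begin{equation}\label{tested}
\int\Phi'\eta\ell\ds=\int\big(\Phi'\eta\nu_1+\Phi\ip\nu{\nabla_H\eta}\big)\ell\,dq+\int\Phi\eta\ip\nu{\nabla_H\ell}\,dq.
\end{equation}
The first integral on the right is at most $C\sigma(\mathcal U)$, because $\ell\,dq\le d\sigma$.

For the second, we use $(X_1+y_1T)\ell=0$. Splitting this derivative into its tangential and normal parts, and using \eqref{graph}, gives
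\[
\frac1W\ip\nu{\nabla_H\ell}=-\ip{\nabla\ell}{e_1}-y_1\cT\ell.
\]
So the second integral equals
\[
-\int\Phi\eta\ip{\nabla\ell}{e_1}\ds-\int y_1\Phi\eta\,\cT\ell\ds.
\]
On $S$ we have $\Phi=\Phi(x_1)$. Thus $y_1\Phi\eta$ and its gradient along $HTS$ are bounded by $C$. By \eqref{comm} and an integration by parts, the last display is at most
\[
C\int_{\mathcal U}(1+|h|)|\lambda|\ds.
\]
The lemma now follows from \eqref{tested} and \eqref{column}, since $\Phi'\eta=1$ on $S\cap B_2$ and $(\log W)_+\le\ell+\log3$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:B}}]
After a left translation along $e_1$ and a dilation, we may assume that $f(0)=0$ and $R=2\Lambda$. Put $\kappa=1/(2\Lambda)$. By Lemma \ref{L:calibration}, $(S,1/W)$ is a Jacobi pair in $B_\Lambda$. From \eqref{sizeK} and \eqref{graph} we have $W|\bK|\ge c(W+|f_\tau|)$ on $B_1$. The estimate follows from \eqref{logsup} with $M=|\bK|$, and from Lemma \ref{L:log} with $H=\sup f$.

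The isometry $(z,t)\mapsto(-z,t)$ replaces $f$ by $-f(-y_1,-z',\tau)$. This gives the version with the infimum.
\end{proof}

We can now prove the main theorem.

\begin{proof}[\textbf{Proof of Theorem \ref{T:C}}]
We first show that if $(S,u)$ is a Jacobi pair in $\Hn$, with $S$ connected and $u$ satisfying \eqref{slow}, then $S$ is a vertical hyperplane.

Fix $p\in S\setminus\Sigma$. For large $R$, Theorem \ref{T:A} gives
\[
\frac{|\alpha(p)|}{u(p)}\le C(n,s)\Big(\frac1{R^{m+s}}\int_{S\cap B_{2R}}u^{-s}\ds\Big)^{1/s}.
\]
By \eqref{slow}, $\alpha$ vanishes on $S\setminus\Sigma$. In case (b) of Definition \ref{D:pair}, this set is dense, so $f_\tau\equiv0$, $W\ge1$ and $\Sigma=\varnothing$. In both cases $T$ is tangent to the closed hypersurface $S$. Hence $S=S_0\times\R$, where $S_0$ is a connected, properly embedded minimal hypersurface of $\R^{2n}$.

We may now use the second weight of Lemma \ref{L:weights}. After rescaling, \eqref{power} gives the last inequality with $|h(p)|$ in place of $|\alpha(p)|$. Therefore $h\equiv0$, and $S_0$ is a hyperplane.

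If $\|p\|u(p)\to\infty$, then $\sup_{S\cap B_R}u^{-1}=o(R)$, and \eqref{slow} follows from \eqref{area}. This proves (i). It also proves (ii), since by Lemma \ref{L:calibration} an entire minimal Killing graph gives the Jacobi pair $(S,1/W)$ in $\Hn$.

In case (iii), we have $f(0)-\inf_{D_R}f\le2c_0R\log R$ for large $R$. Let $C$ be the constant of Theorem \ref{T:B}, and choose $c_0=1/(4C)$. Then $W\le CR^{1/2}$ on $S\cap B_{\kappa R}(p_0)$ for all large $R$, and (ii) applies.
\end{proof}

\end{document}
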